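# A direct proof that uncertain bisimilarity is simulation by a common state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot and Wißmann proved that, for a stable functor with a restricting order, two states of a coalgebra are uncertain bisimilar exactly when a single state simulates both. We prove their full three-way equivalence directly from the definitions, with no lemmas and one application of each hypothesis. The proof works under weaker hypotheses. These cover suspension automata, whose order is in general not restricting.

## 1. Previous work and what is new

The result in question is the main theorem of Rot and Wißmann [7, Theorem 5.27], stated below as Theorem 1. A similar equivalence for suspension automata was proved earlier by van den Bos, Janssen and Moerman [2, Lemma 24.2]. More recently, Nora, Rot, Schröder and Wild [6] developed a calculus for composing relation liftings and applied it to compatibility of suspension automata. I know of no proof of the general theorem other than the original one.

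That proof views a relation as a span of coalgebras and develops a theory of lax and oplax morphisms. It passes through nine intermediate results, besides quoted properties of relation lifting. The numbers below refer to the March 2023 arXiv version of [7].

- Uncertain bisimulations are described as spans of oplax morphisms, and basic properties of the uncertain lifting are established (5.4, 5.12, 5.13).
- Oplax morphisms preserve uncertain bisimilarity (5.14). This uses an image factorisation and a chosen splitting.
- Lax morphisms reflect uncertain bisimilarity, so their kernels are uncertain bisimulations (5.18, 5.19).
- The equivalence is proved for Hughes–Jacobs simulations (5.21). This uses a coproduct of coalgebras, a second image factorisation and a second splitting.
- Oplax morphisms can be made strict, so the two notions of simulation agree (5.25, 5.26).

**What is new.** The main contribution is the proof in Section 3. It checks one related pair at a time, by pushing a single element forward along an explicit map. The auxiliary sets therefore need no coalgebra structure. This removes the theory of lax and oplax morphisms, the coproduct and both splittings. The open-map simulation is constructed directly, so the conversion between the two notions of simulation also disappears.

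Sections 4 and 5 are supplements and are not used in that proof. Section 4 weakens the hypotheses. Section 5 shows that none of the proof's three ingredients (stability, restriction and choice) can simply be dropped.

**Ideas taken from elsewhere.** Two ideas are retained from [7]: the uncertain bisimulation itself serves as the simulating state space, and stability is applied to the second projection of a simulation. Pushing elements forward along a map of spans is standard. In particular, the implication (2)⇒(1) below is an ordered, pointwise form of the usual proof that bisimulations compose [8].

## 2. Definitions and statement

The definitions are those of [7]. Let $F\colon\mathsf{Set}\to\mathsf{Set}$ be a functor with a partial order $\sqsubseteq$ on each $FX$, such that every $Ff$ is monotone. A *coalgebra* is a map $c\colon C\to FC$. We write $\Delta_X$ for the equality relation on $X$.

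For $R\subseteq X\times X$ with projections $\pi_1,\pi_2\colon R\to X$, the *uncertain lifting* of $R$ is
$$
U(R)=\{(u,v)\in FX\times FX \mid u\sqsubseteq F\pi_1(t)\text{ and }v\sqsubseteq F\pi_2(t)\text{ for some }t\in FR\}.
$$
This is the relation ${\sqsubseteq}\circ\hat F(R)\circ{\sqsupseteq}$ of [7], written out. A relation $R\subseteq C\times C$ is an *uncertain bisimulation* if $(c(a),c(b))\in U(R)$ for all $(a,b)\in R$. Two states are *uncertain bisimilar* if some uncertain bisimulation relates them.

Let $(C,c)$ and $(D,d)$ be coalgebras, and let $S\subseteq C\times D$ have projections $p\colon S\to C$ and $q\colon S\to D$. Then $S$ is a *Hughes–Jacobs simulation* [5] if each $(a,e)\in S$ has a *witness* $w\in FS$ with
$$
c(a)\sqsubseteq Fp(w)\qquad\text{and}\qquad Fq(w)\sqsubseteq d(e).
$$
It is an *open-map simulation* if the witnesses can be taken with $c(a)=Fp(w)$. In [7], one witness for each pair is collected into a map $S\to FS$. This is equivalent by the axiom of choice, which we assume, as [7] does.

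The two hypotheses are the following.

- $F$ is **stable** if, for every $f\colon X\to Y$ and every reflexive $T\subseteq Y\times Y$,
$$U\big((f\times f)^{-1}T\big)=(Ff\times Ff)^{-1}\,U(T).$$
- The order is **restricting** if, for every $f\colon X\to Y$, whenever $r\sqsubseteq Ff(s)$ there is $s'\sqsubseteq s$ with $Ff(s')=r$. This condition also appears in [5], and is called right-stability in [3].

**Theorem 1** (Rot–Wißmann). *Let $F$ be stable and its order restricting. For states $x,y$ of a coalgebra $(C,c)$, the following are equivalent.*

1. *$x$ and $y$ are uncertain bisimilar.*
2. *There are a coalgebra $(D,d)$, a state $z\in D$ and a Hughes–Jacobs simulation $S\subseteq C\times D$ containing $(x,z)$ and $(y,z)$.*
3. *The same holds with an open-map simulation $S$.*

## 3. The proof

**(1)⇒(3).** *Let each related pair simulate its two components.* Let $R$ be an uncertain bisimulation containing $z=(x,y)$. For each $e\in R$, choose $d(e)\in FR$ with $c(\pi_i e)\sqsubseteq F\pi_i(d(e))$ for $i=1,2$. This makes $D=R$ a coalgebra. The relation
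$$S=\{(\pi_i e,\,e)\mid e\in R,\ i=1,2\}$$
contains $(x,z)$ and $(y,z)$.

Take $(\pi_i e,e)\in S$. Since the order is restricting, there is $t\sqsubseteq d(e)$ with $F\pi_i(t)=c(\pi_i e)$. Put $w=F\sigma(t)$, where $\sigma=\langle\pi_i,\mathrm{id}\rangle\colon R\to S$. Then
$$Fp(w)=F\pi_i(t)=c(\pi_i e),\qquad Fq(w)=t\sqsubseteq d(e).$$
So $S$ is an open-map simulation.

**(3)⇒(2).** The order is reflexive.

**(2)⇒(1).** *Relate two states when $S$ relates them to a common state.* The relation
$$R=\{(a,b)\mid (a,e),(b,e)\in S\text{ for some }e\in D\}$$
contains $(x,y)$. Let $K=(q\times q)^{-1}\Delta_D$, with projections $k_1,k_2\colon K\to S$. Define $h\colon K\to R$ by $h((a,e),(b,e))=(a,b)$, so that $\pi_i h=pk_i$.

Take $(a_1,a_2)\in R$, with $(a_1,e),(a_2,e)\in S$ witnessed by $w_1,w_2\in FS$. Both $Fq(w_i)$ lie below $d(e)$, so the element $F\langle\mathrm{id},\mathrm{id}\rangle(d(e))\in F\Delta_D$ shows that $(Fq(w_1),Fq(w_2))\in U(\Delta_D)$. By stability, $(w_1,w_2)\in U(K)$. That is, some $t\in FK$ satisfies $w_i\sqsubseteq Fk_i(t)$ for $i=1,2$. Hence
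$$c(a_i)\sqsubseteq Fp(w_i)\sqsubseteq F(pk_i)(t)=F\pi_i\big(Fh(t)\big)\qquad(i=1,2).$$
So $R$ is an uncertain bisimulation. ∎

## 4. The same proof under weaker hypotheses

For $f\colon X\to Y$, write $\ker f=(f\times f)^{-1}\Delta_Y$.

**Theorem 2.** *The equivalence in Theorem 1 holds if we assume only the following.*

- **(K)** *For every $f\colon X\to Y$, if $Ff(u)$ and $Ff(v)$ have a common upper bound, then $(u,v)\in U(\ker f)$.*
- **(E)** *The restricting condition holds for surjective maps.*

*Moreover, one can take $D\subseteq C\times C$.*

*Proof.* In (2)⇒(1), stability was used only to obtain (K) for $f=q$.

In (1)⇒(3), first replace $R$ by $R'=R\cup\Delta_C$. This is again an uncertain bisimulation. For a pair in $R$, push the given element of $FR$ forward along the inclusion $R\to R'$. For a pair $(a,a)$, push $c(a)$ forward along $\langle\mathrm{id},\mathrm{id}\rangle\colon C\to R'$. The proof then applies the restricting condition only to the projections of $R'$, which are surjective. ∎

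This matters for the second main example of [7]. *Suspension automata* are the finite coalgebras of the following functor. An element $s\in FX$ is a pair of partial maps $s_?\colon I\rightharpoonup X$ and $s_!\colon O\rightharpoonup X$, with $s_!$ nonempty. Comparing partial maps by their graphs, the order is
$$s\sqsubseteq t\iff s_?\subseteq t_?\ \text{ and }\ s_!\supseteq t_!.$$

If $O$ has two distinct elements $o,o'$, this order is not restricting. Take the inclusion $f\colon\{0\}\to\{0,1\}$ and
$$s=(\emptyset,\{o\mapsto0\}),\qquad r=(\emptyset,\{o\mapsto0,\ o'\mapsto1\}).$$
Then $r\sqsubseteq Ff(s)$, but $r$ is not in the image of $Ff$. (The same obstruction for reverse inclusion of sets is noted in [3].) So Theorem 1 does not apply, but Theorem 2 does.

**Corollary 3.** *Conditions (1)–(3) are equivalent for suspension automata, with $(D,d)$ again a suspension automaton.*

*Proof.* For (E), let $f$ be surjective and $r\sqsubseteq Ff(s)$. Let $s'_?$ be the restriction of $s_?$ to the domain of $r_?$. Let $s'_!$ extend $s_!$ by an $f$-preimage of $r_!(o)$ at each further $o$ in the domain of $r_!$. Then $s'\sqsubseteq s$ and $Ff(s')=r$.

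For (K), let $Ff(u),Ff(v)\sqsubseteq r$. On the nonempty domain of $r_!$, put $t_!(o)=(u_!(o),v_!(o))$. Put $t_?(i)=(u_?(i),v_?(i))$ where both values are defined. Where only one is defined, use it in both coordinates. Leave $t$ undefined elsewhere. Every one of these pairs lies in $\ker f$, and $t\in F(\ker f)$ shows that $(u,v)\in U(\ker f)$.

Finally, $D\subseteq C\times C$ is finite. ∎

## 5. None of the three ingredients can be dropped

Beyond functoriality and monotonicity, Section 3 uses stability once, the restricting condition once, and the axiom of choice once (to define $d$).

**Stability.** We use the functor of Aczel and Mendler [1],
$$FX=\{(a_1,a_2,a_3)\in X^3 : |\{a_1,a_2,a_3\}|\le2\};$$
see [4] for the general phenomenon. Give it the discrete order, which is restricting. Let $C=\{x,y\}$, with $c(x)=(x,x,y)$ and $c(y)=(x,y,y)$.

The total relation from $C$ to the one-state coalgebra is an open-map simulation, so (3) holds. Condition (1) would require $((x,x),(x,y),(y,y))\in FR$. This triple has three distinct entries, so (1) fails.

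**Restriction.** Let $P=\{\bot,0,1\}$, with $\bot$ below the incomparable elements $0$ and $1$. Put $FX=P+X+X^2$. Its only strict inequalities are those of $P$ and $a\sqsubset(a,a)$ for $a\in X$.

The lifting $U(R)$ relates two elements of $P$ exactly when they have a common upper bound. It relates two elements of $X+X^2$ exactly when they are componentwise $R$-related, reading $a$ as $(a,a)$. It relates nothing else. This description commutes with inverse images, so $F$ is stable.

Consider the five-state coalgebra
$$c(x)=a,\quad c(y)=(b_0,b_1),\quad c(a)=\bot,\quad c(b_0)=0,\quad c(b_1)=1.$$
The relation $\{(x,y),(a,b_0),(a,b_1)\}$ is an uncertain bisimulation, so (1) holds. Suppose (3) holds. The witness for $(x,z)$ forces $d(z)\in\{e,(e,e)\}$ for some $e\in D$. The witness for $(y,z)$ then forces $(b_0,e),(b_1,e)\in S$. So $d(e)$ lies above both $0$ and $1$, which is impossible.

**Choice.** Over ZF, Theorem 1 implies the axiom of choice. Let $(A_i)_{i\in I}$ be pairwise disjoint nonempty sets. Form a poset $P$ from the discretely ordered set $\bigcup_i A_i$ by adding, for each $i$, two incomparable elements $\ell_{i,1},\ell_{i,2}$ below all of $A_i$. Put $FX=P+X^I$, with no further inequalities.

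The order is restricting: take $s'=r$ on $P$ and $s'=s$ on $X^I$. The functor is stable, because $U(R)$ again means "have a common upper bound" on $P$ and "componentwise related" on $X^I$. Neither fact uses choice.

Take states $x_k$ and $a_{i,k}$ for $k=1,2$ and $i\in I$, with
$$c(x_k)=(a_{i,k})_{i\in I},\qquad c(a_{i,k})=\ell_{i,k}.$$
The pairs $(x_1,x_2)$ and $(a_{i,1},a_{i,2})$ form an uncertain bisimulation. By Theorem 1, some state $z$ simulates both $x_1$ and $x_2$. Then $d(z)=(z_i)_{i\in I}$, where $z_i$ simulates both $a_{i,1}$ and $a_{i,2}$. Thus $d(z_i)$ lies above $\ell_{i,1}$ and $\ell_{i,2}$, so $d(z_i)\in A_i$. The map $i\mapsto d(z_i)$ is a choice function.

## References

[1] P. Aczel and N. Mendler. A final coalgebra theorem. *Category Theory and Computer Science*, LNCS 389, 1989.

[2] P. van den Bos, R. Janssen and J. Moerman. n-Complete test suites for IOCO. *Software Quality Journal* 27, 2019.

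[3] I. Fábregas, D. de Frutos Escrig and M. Palomino. Non-strongly stable orders also define interesting simulation relations. *CALCO 2009*. arXiv:2402.00963.

[4] H. P. Gumm and T. Schröder. Types and coalgebraic structure. *Algebra Universalis* 53, 2005.

[5] J. Hughes and B. Jacobs. Simulations in coalgebra. *Theoretical Computer Science* 327, 2004.

[6] P. Nora, J. Rot, L. Schröder and P. Wild. Relational connectors and heterogeneous simulations. *FoSSaCS 2025*. arXiv:2410.14460.

[7] J. Rot and T. Wißmann. Bisimilar states in uncertain structures. *CALCO 2023*, LIPIcs 270, 12:1–12:17. arXiv:2303.15279.

[8] J. J. M. M. Rutten. Universal coalgebra: a theory of systems. *Theoretical Computer Science* 249, 3–80, 2000.
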